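# A short proof of the speed of coming down from infinity for branching processes with pairwise interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berzunza Ojeda and Pardo proved that a subcritical branching process with pairwise interactions can be started from infinity, and that it then satisfies $Z_t\sim 1/(at)$ almost surely as $t\downarrow0$. We give a short, self-contained proof from Dynkin's formula and Doob's inequality, applied to $1/(1+Z_t)$. The proof needs only first moments, so it removes one of their hypotheses. We also prove their two companion theorems, with exponential moments replaced by at most two moments.

## 1. Introduction

Let $I=\{-1,1,2,3,\dots\}$, and let $b_i,\pi_i\ge0$ for $i\in I$. The *branching process with pairwise interactions* (BPI process) of [8] is the Markov chain on $\{0,1,2,\dots\}$ that jumps from $z$ to $z+i$ at rate
$$q(z,i)=z(z-1)b_i+z\pi_i,\qquad i\in I .$$
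We write $Z^n$ for the chain started from $n$. Sums over $i$ run over $I$, and $w_i=b_i+\pi_i$. We assume throughout that
$$K:=\sum_i|i|\,w_i<\infty,\qquad a:=-\sum_i i\,b_i>0. \tag{A}$$
In the notation of Berzunza Ojeda and Pardo [5], $b_{-1}=c$, $\pi_{-1}=d$ and $a=-\mathbf m_{\rm int}$. Condition (A) says exactly that $\mathbf m_{\rm int}<0$ and $\mathbf m_{\rm br}<\infty$.

Give $\overline{\mathbb R}=\mathbb R\cup\{\infty\}$ the metric $|e^{-x}-e^{-y}|$. Path spaces carry the Skorokhod $J_1$ topology.

**Theorem 1.** *Assume (A). As $n\to\infty$, $Z^n$ converges weakly in $\mathbb D(\mathbb R_+,\overline{\mathbb R})$ to a BPI process $Z$ started from infinity. That is, $Z_0=\infty$, almost surely $Z_t<\infty$ for all $t>0$, and $(Z_t)_{t>0}$ is a Markov chain with rates $q$. Moreover,*
$$\lim_{t\downarrow0}\,a\,t\,Z_t=1\qquad\text{almost surely.}$$

### Previous results

The best previous result is the main theorem of [5] (Theorem 2.1 there). It is Theorem 1 under the additional hypothesis
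$$\sum_i |i|^\alpha b_i<\infty\quad\text{for some }\alpha\in(1,2].\tag{H1}$$
Its proof, the only one I know of, represents the chain by a stochastic differential equation and proves a comparison theorem for that equation. It then analyses the nonlinear flow given by the drift of $\log(1+Z)$. Finally it invokes Bansaye's theory of approximation by nonexpansive flows [2], which supplies both the weak limit and the almost sure speed.

The speed was known earlier for Kingman's coalescent [1], for $\Lambda$-coalescents [4] and for birth-and-death chains [3]. For the analogous time-changed Lévy processes, Foucart, Li and Zhou [7] use hitting times. They obtain the speed in probability under a first moment, and almost surely under a stable-like or Cramér condition.

### What is new

We work with $X_t=1/(1+Z_t)$. This process starts at $0$, and its drift is bounded and tends to the constant $a$. The speed is therefore equivalent to $M_t=o(t)$ for a single martingale $M$, and this follows from a second moment estimate. No stochastic equation, comparison theorem, deterministic flow or tightness argument is needed, and nothing from [2] or [5] is used.

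Section 2 is the complete proof of Theorem 1. It does not use (H1), which answers the question in [5, §2.4] of whether a different test function can weaken the moment assumptions.

Section 3 is a supplement. It proves the other two theorems of [5], on fluctuations and on $L^p$ convergence. These were known when $\sum_i\vartheta^iw_i<\infty$ for some $\vartheta>e^{288}$. We need at most second moments.

Two ingredients are classical. Building the process from independent passage times is Kingman's construction [10]. Also, $1/(az)$ is the time that the equation $\dot z=-az^2$ takes to descend from $\infty$ to $z$, and such functions are a standard way to bound mean descent times (compare [12]). The point here is that the same function also gives the almost sure speed.

## 2. Proof of Theorem 1

Let $Lg(z)=\sum_i q(z,i)\,(g(z+i)-g(z))$, and let $S_k$ be the first time the chain exceeds $k$. We use Dynkin's formula: if $g$ grows at most linearly, then $g(Z^n_t)-\int_0^tLg(Z^n_s)\,ds$, stopped at $S_k$, is a martingale.

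For $g(z)=z$ we have
$$Lg(z)=\kappa z-az^2,\qquad \kappa:=a+\sum_i i\pi_i. \tag{1}$$
This is bounded above by a constant $C$, so $k\,\mathbb P(S_k\le t)\le n+Ct$. Letting $k\to\infty$ shows that the chain does not explode.

### Step 1. Drift and variance of the reciprocal

Put $f(z)=1/(1+z)$ and $f(\infty)=0$. For $z\ge1$, define
$$\delta(z,i)=f(z+i)-f(z)=\frac{-i}{(z+1)(z+1+i)},$$
$$\mu(z)=\sum_iq(z,i)\,\delta(z,i),\qquad \gamma(z)=\sum_iq(z,i)\,\delta(z,i)^2,$$
and set $\mu(0)=\gamma(0)=0$. We have $q(z,i)\le z^2w_i$. Since $z+1+i\ge\max(z,|i|)$, we also have
$$z^2|\delta(z,i)|\le|i|,\qquad z|\delta(z,i)|\le\min\big(1,|i|f(z)\big).$$
Finally, $q(z,i)\delta(z,i)\to-ib_i$ as $z\to\infty$. These facts and dominated convergence give
$$|\mu(z)|\le K,\qquad \lim_{z\to\infty}\mu(z)=a, \tag{2}$$
$$\gamma(z)\le\sum_iw_i\min\big(1,i^2f(z)^2\big)\le Kf(z). \tag{3}$$

By Dynkin's formula and the usual expression for its quadratic variation,
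$$M^n_t=f(Z^n_t)-f(n)-\int_0^t\mu(Z^n_s)\,ds\qquad\text{and}\qquad (M^n_t)^2-\int_0^t\gamma(Z^n_s)\,ds \tag{4}$$
are local martingales. On bounded time intervals they are bounded, uniformly in $n$, so they are martingales.

### Step 2. Starting from infinity

Fix $m$ such that $\mu(z)\ge a/2$ for all $z>m$. Take independent BPI processes $\xi^n$, $n\ge m$, with $\xi^n_0=n$. For $n>m$, let $\tau_n$ be the time at which $\xi^n$ first hits $n-1$. Downward jumps have size one, so $\xi^n\ge n$ before $\tau_n$. Optional stopping in (4) gives
$$\tfrac a2\,\mathbb E[t\wedge\tau_n]\le f(n-1)-f(n)\qquad\text{for all }t.$$
The right side is summable in $n$. Hence, almost surely, the times $T_n=\sum_{k>n}\tau_k$, $n\ge m$, are finite and decrease to $0$.

Now glue the pieces together. With $\tau_m=\infty$, set
$$Z_0=\infty,\qquad Z_{T_n+s}=\xi^n_s\quad(n\ge m,\ 0\le s<\tau_n).$$
Then $Z_t<\infty$ for all $t>0$. Also $Z_t>n$ for $t<T_n$, so $Z_t\to\infty$ as $t\downarrow0$, and $Z$ is càdlàg. By the strong Markov property and induction on $n\ge m$, the process $(Z_{T_n+t})_{t\ge0}$ is a BPI process started from $n$. We may therefore take $Z^n_t=Z_{T_n+t}$.

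With this coupling, $Z^n\to Z$ almost surely in $J_1$. Indeed, put $h=T_n$ and use the time change $\lambda(t)=t+\min(h,t\sqrt h)$, which is within $h$ of the identity. For $t\ge\sqrt h$ we have $Z^n_t=Z_{\lambda(t)}$. For $t<\sqrt h$, both are values of $Z$ on $[0,h+\sqrt h]$, and these tend to $\infty$ uniformly as $h\to0$.

For each $t>0$ we have $Z^n_t=Z_t$ for all large $n$. By bounded convergence, the Markov property at positive times and the two martingale properties in (4) pass to the limit. Thus $X_t=f(Z_t)$ satisfies
$$X_t=\int_0^t\mu(Z_s)\,ds+M_t, \tag{5}$$
where $M$ is a càdlàg martingale with $M_0=0$ and $\langle M\rangle_t=\int_0^t\gamma(Z_s)\,ds$.

### Step 3. The speed

By (2), the integral in (5) is $at+o(t)$ as $t\downarrow0$. It remains to show that $M_t=o(t)$ almost surely.

By (2) and (5), $\mathbb EX_t\le Kt$. The last bound in (3) then gives $\mathbb EM_t^2\le K^2t^2$. Using (5) again,
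$$\mathbb EX_t^2\le(2Kt)^2. \tag{6}$$
Insert this into the first bound in (3). Since $\mathbb E\min(1,Y)\le\min(1,\mathbb EY)$,
$$\mathbb EM_t^2=\int_0^t\mathbb E\gamma(Z_s)\,ds\le t\sum_iw_i\min\big(1,(2Kit)^2\big).$$

Let $U_k=2^k\sup_{t\le2^{-k}}|M_t|$. For $r>0$ we have $\sum_{k\ge0}\min(2^k,r^22^{-k})\le4r$, by splitting the sum at $2^k=r$ into two geometric series. Doob's inequality therefore gives
$$\sum_{k\ge0}\mathbb EU_k^2\le4\sum_iw_i\sum_{k\ge0}\min\big(2^k,(2Ki)^22^{-k}\big)\le32K\sum_i|i|\,w_i<\infty .$$
So $U_k\to0$ almost surely. For $2^{-k-1}<t\le2^{-k}$ we have $|M_t|/t\le2U_k$, hence $M_t=o(t)$. Therefore $X_t/t\to a$, which is the same as $atZ_t\to1$. ∎

## 3. The two companion theorems

The following results strengthen Theorems 2.3 and 2.2 of [5], respectively.

**Theorem 2.** *Assume (A) and $\sigma^2:=\sum_ii^2b_i<\infty$. Let $W$ be a standard Brownian motion. As $\varepsilon\downarrow0$,*
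$$\Big(\varepsilon^{-1/2}\big(a\varepsilon tZ_{\varepsilon t}-1\big)\Big)_{t\ge0}\ \Longrightarrow\ \Big(\frac\sigma t\int_0^tu\,dW_u\Big)_{t\ge0}\qquad\text{in }\mathbb D(\mathbb R_+,\mathbb R),$$
*where both processes are defined to be $0$ at $t=0$.*

**Theorem 3.** *Assume (A) and let $1<p\le2$. Then*
$$\lim_{t\downarrow0}\mathbb E\sup_{0<s\le t}|asZ_s-1|^p=0$$
*if and only if $\sum_i|i|^pw_i<\infty$. In particular, by Jensen's inequality, finite second moments give this convergence for every exponent in $(0,2]$.*

### Proof of Theorem 2

We use the martingale central limit theorem [9, Theorem VIII.3.22] in the following form. Let $N^\varepsilon$ be square-integrable martingales started at $0$. Suppose that for all $t,\eta>0$, in probability,

* $\langle N^\varepsilon\rangle_t\to\Sigma(t)$, where $\Sigma$ is continuous and deterministic;
* the compensator of $\sum_{s\le t}(\Delta N^\varepsilon_s)^2\mathbf 1\{|\Delta N^\varepsilon_s|>\eta\}$ tends to $0$.

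Then $N^\varepsilon$ converges weakly to the continuous centred Gaussian martingale with variance $\Sigma(t)$.

*Reduction to $M$.* The numbers $v_i=i^2b_i+|i|\pi_i$ are summable. For $z\ge1$, omitting the arguments $z$ and $i$,
$$|\delta|\le2|i|f^2,\qquad q\delta^2\le v_if^2,\qquad |q\delta+ib_i|\le4v_if. \tag{7}$$
The first two bounds follow from $z+1+i\ge\max(z,|i|)$. The third also uses
$$0\le1-\frac{z-1}{z+1}\cdot\frac z{z+1+i}\le(3+i)f(z).$$
Moreover, $q\delta^2/f^2\to i^2b_i$ as $z\to\infty$. Summing over $i$ gives, for a constant $C$,
$$|\mu-a|\le Cf,\qquad\gamma\le Cf^2,\qquad\lim_{z\to\infty}\gamma(z)/f(z)^2=\sigma^2. \tag{8}$$

Since $X_t\sim at$, (5) and (8) give $X_t=at+M_t+O(t^2)$ almost surely. Hence
$$atZ_t-1=\frac{at-X_t}{X_t}-at=-\frac{M_t}{X_t}+O(t).$$
Put $N^\varepsilon_t=-M_{\varepsilon t}/(a\varepsilon^{3/2})$. Then almost surely, uniformly for bounded $t>0$,
$$\varepsilon^{-1/2}(a\varepsilon tZ_{\varepsilon t}-1)=(1+o(1))\,\frac{N^\varepsilon_t}t+O(\sqrt\varepsilon).$$
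So it suffices to prove $(N^\varepsilon_t/t)\Rightarrow(N^0_t/t)$, where $N^0_t=\sigma\int_0^tu\,dW_u$.

*Convergence of $N^\varepsilon$.* By (8), almost surely,
$$\langle N^\varepsilon\rangle_t=a^{-2}\varepsilon^{-3}\int_0^{\varepsilon t}\gamma(Z_s)\,ds\longrightarrow\sigma^2t^3/3 .$$
Almost surely, for small $\varepsilon$, we have $X_s\le2a\varepsilon t$ for all $s\le\varepsilon t$. By (7), the compensator in the second condition is then at most
$$4t^3\sum_i v_i\,\mathbf 1\Big\{|i|>\frac{\eta}{8at^2\sqrt\varepsilon}\Big\},$$
which tends to $0$. Hence $N^\varepsilon\Rightarrow N^0$.

*Division by $t$.* We cut off near zero, as in [11, 5]. By (6) and (8), $\mathbb E(N^\varepsilon_t)^2\le C't^3$, with one constant $C'$ for all $\varepsilon\ge0$. Doob's inequality on the intervals $(2^{-k-1}h,2^{-k}h]$ gives
$$\mathbb E\sup_{0<t\le h}(N^\varepsilon_t/t)^2\le32\,C'h .$$
So $N^\varepsilon_t/\max(t,h)$ approximates $N^\varepsilon_t/t$ in supremum norm, in probability as $h\downarrow0$, uniformly in $\varepsilon\ge0$. For fixed $h$ it converges weakly to $N^0_t/\max(t,h)$. Letting $\varepsilon\downarrow0$ and then $h\downarrow0$ finishes the proof [6, Theorem 3.2]. ∎

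### Proof of Theorem 3

*Sufficiency.* Let $Y_s=sZ^n_s$. We bound $\mathbb E\sup_{s\le1}Y_s^p$ uniformly in $n$. Fatou's lemma, in the coupling of Step 2, then gives $\mathbb E\sup_{0<s\le1}(sZ_s)^p<\infty$. The claim follows from Theorem 1 and dominated convergence.

Put $R=(2+|\kappa|)/a$. For $1\le r\le2$, $0<s\le1$ and $y=sz$, equation (1) gives
$$(\partial_s+L)(s^rz)=s^{r-2}(ry+\kappa sy-ay^2)\le as^{r-2}\,y(R-y). \tag{9}$$

First take $r=p$, and note that $y(R-y)\le(R^2-y^2)/2$. Apply Dynkin's formula to the nonnegative process $s^pZ^n_s$ at time $1\wedge S_k$, and let $k\to\infty$. This yields
$$\mathbb E\int_0^1s^p(Z^n_s)^2\,ds\le R^2\int_0^1s^{p-2}\,ds=\frac{R^2}{p-1}. \tag{10}$$

Next take $r=1$. By (9), $Y$ is the sum of a drift that is nonincreasing while $Y>R$ and a purely discontinuous local martingale $V$ with $V_0=0$ and jumps $s\,\Delta Z^n_s$. If $Y_t>R$, let $u=\sup\{s\le t:Y_s\le R\}$. Then $\min(Y_{u-},Y_u)\le R$, and $Y>R$ on $(u,t]$. It follows that
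$$\sup_{s\le1}Y_s\le R+2\sup_{s\le1}|V_s|.$$
(This is the idea of [4, Lemma 10].) The Burkholder–Davis–Gundy inequality and $p/2\le1$ give
$$\mathbb E\sup_{s\le1}|V_s|^p\le C_p\,\mathbb E\sum_{s\le1}|\Delta V_s|^p\le C_p\Big(\sum_i|i|^pw_i\Big)\,\mathbb E\int_0^1s^p(Z^n_s)^2\,ds .$$
By (10), this is bounded uniformly in $n$.

*Necessity.* Given $t>0$, choose $u\in(0,t)$ and $z\ge2$ with $\mathbb P(Z_u=z)>0$. For $i\ge1$, consider the event that $Z_u=z$ and that the next jump occurs before $t$ and has size $i$. These events are disjoint, and their probabilities are a fixed positive multiple of $q(z,i)\ge w_i$. On the $i$th event, $\sup_{0<s\le t}sZ_s\ge ui$. So if $\sum_i|i|^pw_i=\infty$, the expectation in Theorem 3 is infinite for every $t>0$. ∎

## References

1. D. J. Aldous, *Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists*, Bernoulli **5** (1999), 3–48.
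2. V. Bansaye, *Approximation of stochastic processes by nonexpansive flows and coming down from infinity*, Ann. Appl. Probab. **29** (2019), 2374–2438.
3. V. Bansaye, S. Méléard and M. Richard, *Speed of coming down from infinity for birth-and-death processes*, Adv. in Appl. Probab. **48** (2016), 1183–1210.
4. J. Berestycki, N. Berestycki and V. Limic, *The $\Lambda$-coalescent speed of coming down from infinity*, Ann. Probab. **38** (2010), 207–233.
5. G. Berzunza Ojeda and J. C. Pardo, *On the speed of coming down from infinity for subcritical branching processes with pairwise interactions*, arXiv:2501.06684.
6. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
7. C. Foucart, P.-S. Li and X. Zhou, *Time-changed spectrally positive Lévy processes started from infinity*, arXiv:1901.10689.
8. A. González Casanova, J. C. Pardo and J. L. Pérez, *Branching processes with interactions: subcritical cooperative regime*, Adv. in Appl. Probab. **53** (2021), 251–278.
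9. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
10. J. F. C. Kingman, *The coalescent*, Stochastic Process. Appl. **13** (1982), 235–248.
11. V. Limic and A. Talarczyk, *Diffusion limits at small times for $\Lambda$-coalescents with a Kingman component*, Electron. J. Probab. **20** (2015), no. 45.
12. J. Schweinsberg, *A necessary and sufficient condition for the $\Lambda$-coalescent to come down from infinity*, Electron. Comm. Probab. **5** (2000), 1–11.
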